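\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\thispagestyle{empty}
\begin{center}
{\Large\bf On the handedness of pseudoclassical Weyl particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1.5cm
\begin{center}
{\bf Abstract}
\end{center}
It is proved that a real pseudoclassical model can fix the handedness of a Weyl particle in even dimension $D\geq4$ if and only if $D\equiv2 \pmod 4$. For $D\equiv0\pmod4$, every quantization has a mirror partner of opposite handedness, whatever the number of odd variables and the form of the constraints. For $D\equiv2\pmod4$, a real and classically consistent model is constructed. It has no auxiliary variables and no ordering ambiguity, and it admits arbitrary electromagnetic and gravitational backgrounds. With a complex action it exists in every even dimension. The analogous problem for massive fermions in odd dimensions is solved too.\\[1ex]
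PACS number(s): 11.10.Ef, 03.65.Pm

\newpage

In ref.~\cite{CP}, Cort\'es and Plyushchay observed that the model of a Weyl particle due to Gitman, Gon\c calves and Tyutin \cite{GGT} equates a nilpotent quantity to a nonzero number, and so has no classical solutions. Its extension to all even dimensions \cite{GrGrT} has a constraint of the same type. They repaired the four-dimensional model with two auxiliary odd variables, but the helicity content of the repaired model depends on the operator ordering. The authors of ref.~\cite{GGT} replied that their constant may be taken nilpotent classically and numerical after quantization \cite{Reply,FGGM}. Later treatments of chirality use auxiliary variables again \cite{GL}, or quaternion-valued functions on the phase space \cite{BFZ}.

The present note determines when the handedness can be a property of a consistent classical model itself. With the definitions given below, the results are as follows.
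\begin{itemize}
\item[(i)] For $D=4,8,12,\ldots$ no real model fixes the handedness. The dependence on ordering in ref.~\cite{CP} cannot be removed by any other choice of odd variables or real constraints.
\item[(ii)] For every even $D\geq4$ there is a classically consistent model which fixes the handedness and has only the phase space variables $x,p,\psi$ of the massless Dirac particle. It is real for $D=6,10,14,\ldots$, and it gives the Weyl equation in arbitrary electromagnetic and gravitational fields.
\item[(iii)] Among the free models with these variables and with the constraints $p^2$ and $p\psi$, this model and its mirror image give the only constraint surfaces over the forward light cone that are not invariant under reflections.
\end{itemize}
The closest predecessor of (ii) is Siegel's $N=4$ spinning particle in signature $(2,2)$ \cite{Siegel}. There one half of the spin tensor is set to zero, which makes the spinor chiral, and covariance forbids an ordering constant. For $D=4$ the free constraints given below are the complexified constraints of ref.~\cite{Siegel}, and they are not claimed as new.

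\medskip

Let us specify the class of models. Put $D=2n$, $m=n-1\geq1$ and $\eta={\rm diag}(-,+,\ldots,+)$. Besides $x^\mu$ and $p_\mu$, a model has real odd variables $\xi^A$, $A=1,\ldots,N$, in any real representation of the connected Lorentz group or of its double cover. Their brackets are
\begin{equation}
\{\xi^A,\xi^B\}=-ig^{AB},
\label{br}
\end{equation}
with $g$ real, symmetric, nondegenerate and invariant. There is a finite set of first class constraints $\Phi_s(p,\xi)$. They are polynomials of definite Grassmann parity, do not contain $\hbar$, and transform linearly among themselves under the Lorentz group.

The model is {\it classically consistent} if $\Phi_s(p,0)=0$ on the forward light cone. This excludes the relation $0=1$ of ref.~\cite{CP}. It is {\it real} if $\Phi_s^*=\Phi_s$ in some linear basis of the constraints, where the conjugation reverses the order of the factors. Commuting spin variables, such as twistors, and discrete projections imposed on the states by hand lie outside this class.

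Let matrices $\Gamma^A$ with $[\Gamma^A,\Gamma^B]_+=2g^{AB}$ act irreducibly on a space $W$, and put $\hat\xi^A=\sqrt{\hbar/2}\,\Gamma^A$. A {\it quantization} replaces each $\Phi_s$ by the antisymmetrically ordered operator with symbol
\begin{equation}
F_s(\hbar)=\sum_{q\geq0}\hbar^q\,\Phi_s^{(q)}(p,\xi),\qquad \Phi_s^{(0)}=\Phi_s .
\label{quant}
\end{equation}
The sum is finite. The corrections have the parity and the transformation law of $\Phi_s$, and are otherwise arbitrary. This covers all covariant orderings, and also added constants proportional to $\hbar$.

Fix null vectors $k$ and $\ell$ with $k^0>0$ and $k\ell=1$, and let $K={\rm Spin}(2m)$ be the group of rotations preserving both. For a polynomial $f(\xi)$, write $f_j$ for its part of degree $j$, and $\Gamma(f)$ for the antisymmetrized substitution $\xi\to\Gamma$. If $\Phi_s$ has parity $\varepsilon=0,1$, its quantum analog at $p=k$ is $(\hbar/2)^{\varepsilon/2}$ times the matrix
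\begin{equation}
R_s(\hbar)=\sum_{q,j}\hbar^q\left(\frac{\hbar}{2}\right)^{j}
\Gamma\big((\Phi_s^{(q)})_{2j+\varepsilon}\big).
\label{R}
\end{equation}
The physical states of momentum $k$ form the common kernel $P(\hbar)\subset W$ of these matrices.

The space $P(\hbar)$ is defined and $K$-invariant for all real $\hbar$. Its intersection with each isotypic component of $W$ is the kernel of a matrix polynomial in $\hbar$. Hence the multiplicity in $P(\hbar)$ of each irreducible representation takes its least value for all but finitely many $\hbar$. The representation with these generic multiplicities will be called the {\it spectrum}. If the constraints are homogeneous in $\xi$ and the corrections come only from ordering, then $\hbar$ factors out and no nonzero value is exceptional.

The following standard facts will be used (ref.~\cite{FH}, Lectures 19 and 20). The $j$th exterior power of the vector representation of $so(2r,\mathbb C)$ is irreducible for $j\neq r$. For $j=r$ it is the sum of two irreducible parts, self-dual and anti-self-dual, which a reflection interchanges. Each part has a weight $(\pm1,\ldots,\pm1)$ with no zero entry, and so occurs in no lower exterior power. The two half-spin representations are irreducible, with weights $(\pm\frac12,\ldots,\pm\frac12)$, and differ in the parity of the number of minus signs. Conjugation reverses all the signs, so it interchanges them exactly when $r$ is odd.

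A Weyl particle of handedness $\alpha=\pm1$ has as its spectrum the half-spin representation $\Delta_\alpha$ of $K$. A model {\it fixes the handedness} if some quantization has spectrum $\Delta_\alpha$ and no quantization has spectrum $\Delta_{-\alpha}$.

\medskip

Statement (i) follows from a general property, valid for any spin. {\it If a real model has a quantization with a given spectrum, it also has one with the complex conjugate spectrum.}

To prove this, associate with (\ref{quant}) the mirror symbols
\begin{equation}
\tilde F_s(\hbar)=\sum_{q\geq0}(-\hbar)^q\,\Phi_s^{(q)*}.
\label{mirror}
\end{equation}
The $\Phi_s$ and their transformation matrices are real, so (\ref{mirror}) is a quantization of the same model. Since $g$ is real, the complex conjugates of the $\Gamma^A$ form an irreducible representation of the same Clifford algebra. There is therefore an invertible antilinear operator $J$ on $W$ with
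\[
J\Gamma^AJ^{-1}=\pm\Gamma^A ,
\]
where the sign is common to all $A$. The Lie algebra of $K$ acts by real combinations of the $[\Gamma^A,\Gamma^B]$, so $J$ commutes with $K$.

Reversing the order of $2j+\varepsilon$ odd factors gives the sign $(-1)^j$. For $f$ of degree $2j+\varepsilon$ it follows that $J\Gamma(f)J^{-1}=(\pm1)^\varepsilon(-1)^j\Gamma(f^*)$. Substituting this into (\ref{R}), one obtains
\begin{equation}
\tilde R_s(\hbar)=(\pm1)^\varepsilon JR_s(-\hbar)J^{-1},
\qquad
\tilde P(\hbar)=J\,P(-\hbar).
\label{conj}
\end{equation}
The generic multiplicities do not change under $\hbar\to-\hbar$, and the property is proved.

For $D\equiv0\pmod4$ the number $m$ is odd, so $\overline{\Delta}_\alpha\simeq\Delta_{-\alpha}$, which gives (i). Moreover, the antisymmetric ordering $F_s=\Phi_s$ is its own mirror, and always gives equal numbers of left- and right-handed particles in these dimensions. The conjugation property of spinors used here is the one familiar from gravitational anomalies \cite{AGW}. The conflict between an ordering constant and charge conjugation for a $U(1)$ constraint goes back to ref.~\cite{EFRS}.

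In the model of ref.~\cite{CP}, the operation (\ref{mirror}) replaces the normally ordered product $\hat\theta^+\hat\theta^-$ by $-\hat\theta^-\hat\theta^+$. In the notation of that paper, the condition $\gamma^5=\frac{\alpha}{2}(\sigma_3+1)$ on the states becomes $\gamma^5=\frac{\alpha}{2}(\sigma_3-1)$. The same action, with the same $\alpha$, then describes the particle of opposite helicity.

\medskip

Let us construct the model of statement (ii). Take $\xi^A=\psi^a$, $g^{ab}=\eta^{ab}$, $a=0,\ldots,D-1$, and write $\gamma$ for $\Gamma$. The chirality matrix is
\[
\gamma_*=i^m\gamma^0\gamma^1\cdots\gamma^{D-1},\qquad \gamma_*^2=1 .
\]
Let $\Lambda^j$ be the space of complex polynomials of degree $j$ in $\psi$, and define a duality operation on $\Lambda^n$ by $\gamma(\star f)=\gamma(f)\gamma_*$. With $\epsilon_{01\ldots D-1}=1$ it reads
\begin{equation}
\star(\psi^{a_1}\cdots\psi^{a_n})=\frac{\kappa}{n!}\,
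\epsilon^{a_1\ldots a_n}{}_{b_1\ldots b_n}\psi^{b_1}\cdots\psi^{b_n},
\qquad
\kappa=\begin{cases}1,& n\ {\rm odd},\\ -i,& n\ {\rm even}.\end{cases}
\label{star}
\end{equation}
One has $\star^2=1$. Denote the eigenspaces by $\Lambda^n_\pm$, and let $C_r$ be a basis of $\Lambda^n_{-\alpha}$. The chirality constraints are $C_r=0$, or equivalently
\begin{equation}
\psi^{a_1}\cdots\psi^{a_n}=\alpha\star(\psi^{a_1}\cdots\psi^{a_n}).
\label{sd}
\end{equation}

External fields can be included from the start. Let $E_a^\mu$ be an oriented orthonormal frame of an arbitrary metric, $\omega_{\mu bc}$ its spin connection, and $A_\mu$ an arbitrary electromagnetic potential. The other constraints are
\begin{equation}
Q=\psi^aE_a^\mu\Big(p_\mu-A_\mu-\frac i2\omega_{\mu bc}\psi^b\psi^c\Big),
\qquad H=i\{Q,Q\},\qquad B_r=i\{Q,C_r\},
\label{con}
\end{equation}
and the action is
\begin{equation}
S=\int\Big(p_\mu\dot x^\mu+\frac i2\psi_a\dot\psi^a-\frac e2H-i\chi Q-b^rB_r-\lambda^rC_r\Big)d\tau .
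\label{S1}
\end{equation}
Each Lagrange multiplier has the parity of its constraint.

In the free case $Q=p\psi$, $H=p^2$ and $B_r=p^a\partial_aC_r$, where $\partial_a=\partial/\partial\psi^a$ acts from the left. Eliminating the momenta, one finds
\begin{equation}
S=\int\Big(\frac1{2e}\big(\dot x_a-i\chi\psi_a-b^r\partial_aC_r\big)^2
+\frac i2\psi_a\dot\psi^a-\lambda^rC_r\Big)d\tau .
\label{S2}
\end{equation}
For odd $n$ the operation (\ref{star}) has real coefficients. The $C_r$ and $B_r$ can then be chosen real up to constant phases, which are absorbed into the multipliers, and the model is real. For even $n$ the action is complex: the $\psi^a$ are treated as complex variables, and the conjugate constraints are not imposed.

At $\psi=0$ all the constraints vanish except $H=\pi^2$, where $\pi_a=E_a^\mu(p_\mu-A_\mu)$. Thus the model is classically consistent.

{\it The constraints are first class in any background.} Let $\mathcal I$ be the ideal generated by all of them, and $\mathcal C\subset\mathcal I$ the ideal generated by the $C_r$. The products $\psi^aC_r$ span a nonzero invariant subspace of the irreducible space $\Lambda^{n+1}$. So $\mathcal C$ contains every term of degree higher than $n$ in $\psi$. It follows that
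\begin{equation}
\{f,C_r\}\in\mathcal C\quad\mbox{whenever $f(x,p,\psi)$ has no term linear in $\psi$.}
\label{key}
\end{equation}
Indeed, the term of degree zero has vanishing bracket with $C_r$. The quadratic term generates a Lorentz rotation, which preserves $\Lambda^n_{-\alpha}$. The higher terms give brackets of degree at least $n+1$.

Relation (\ref{key}) applies to $f=C_{r'}$ and to the even function $f=H$. Since
\[
B_r=\pi^a\partial_aC_r+(\mbox{terms of degree } n+1),
\]
it also applies to $f=B_{r'}$ when $n\geq3$.

For $n=2$ write $C_r=\frac12(c_r)_{ab}\psi^a\psi^b$. Modulo $\mathcal C$ one has
\[
\{B_r,C_{r'}\}=-i\pi^a(c_rc_{r'})_{ab}\psi^b .
\]
In four dimensions, the matrix product of two two-forms of the same duality is a multiple of $\eta$ plus a two-form of that duality. The right-hand side is therefore a combination of $Q$ and the $B$'s, up to cubic terms, which lie in $\mathcal C$.

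Together with $\{Q,C_r\}=-iB_r$, this shows for all $n\geq2$ that the derivations $\{C_r,\cdot\}$ preserve $\mathcal I$. So does $\{Q,\cdot\}$, by the definitions (\ref{con}) and the Jacobi identities
\[
\{Q,H\}=0,\qquad \{Q,B_r\}=\tfrac12\{H,C_r\}.
\]
The derivations $\{H,\cdot\}$ and $\{B_r,\cdot\}$ are graded commutators of the preceding ones, and hence preserve $\mathcal I$ as well. This proves $\{\mathcal I,\mathcal I\}\subset\mathcal I$. As usual, each constraint then generates a local symmetry of (\ref{S1}): up to a boundary term it changes the action by a combination of constraints, which is cancelled by varying the multipliers. No field equation for the background is required.

\medskip

In the quantum theory the wave function $\Psi(x)$ is a Dirac spinor, and
\begin{equation}
\hat C_r=\Big(\frac\hbar2\Big)^{n/2}\gamma(C_r),\qquad
\hat Q=\sqrt{\frac\hbar2}\,\gamma^aE_a^\mu(-i\hbar\nabla_\mu-A_\mu),
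\end{equation}
where $\nabla$ is the spinor covariant derivative. In accordance with (\ref{con}), $\hat H=2\hbar^{-1}\hat Q^2$ and $\hat B_r=\hbar^{-1}[\hat Q,\hat C_r\}$, with the graded commutator. In the free case these operators are obtained by direct substitution. No ordering problem arises there, because each monomial contains only distinct, mutually anticommuting $\hat\psi^a$.

Since $\gamma(C_r)\gamma_*=-\alpha\gamma(C_r)$, the matrices $\gamma(C_r)$ annihilate the spinors with $\gamma_*=\alpha$. Their common kernel is a proper Lorentz-invariant subspace, and the opposite half-spin representation is irreducible, so the kernel contains nothing else. The equations $\hat H\Psi=\hat B_r\Psi=0$ follow from $\hat Q\Psi=\hat C_r\Psi=0$. The full set of quantum constraints is thus equivalent to
\begin{equation}
\gamma_*\Psi=\alpha\Psi,\qquad
\gamma^aE_a^\mu(-i\hbar\nabla_\mu-A_\mu)\Psi=0 ,
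\label{weyl}
\end{equation}
which is the Weyl equation in the given background.

\medskip

To see how the handedness is encoded classically, return to the free case and put $p=k$. Introduce $u=k\psi$, $v=\ell\psi$ and the $2m$ transverse components $\psi^i$, so that $Q=u$ and $k^a\partial_a=\partial/\partial v$. Let $T=\bigoplus_jT^j$ be the Grassmann algebra of the $\psi^i$.

The matrix $\rho=1-\gamma(v)\gamma(u)$ commutes with the $\gamma^i$ and satisfies $\rho^2=1$ and $\gamma(v)\rho=\gamma(v)$. One has $\gamma_*=\rho\gamma_\perp$, where $\gamma_\perp$ is proportional to the product of the $\gamma^i$ and $\gamma_\perp^2=1$. Define $T^m_\pm\subset T^m$ by $\gamma(\sigma)\gamma_\perp=\pm\gamma(\sigma)$. The identity
\[
\gamma(v\sigma)\gamma_*=\gamma(v)\gamma(\sigma)\gamma_\perp,\qquad \sigma\in T^m,
\]
shows that $v\sigma\in\Lambda^n_{-\alpha}$ if and only if $\sigma\in T^m_{-\alpha}$.

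Any $c\in\Lambda^n_{-\alpha}$ can be written as $c=v\sigma+u\sigma'+uvt+t'$ with $\sigma,\sigma'\in T^m$, $t\in T^{m-1}$ and $t'\in T^{m+1}$. The operation $\star$ commutes with boosts in the $(k,\ell)$ plane, so the term $v\sigma$ belongs to $\Lambda^n_{-\alpha}$ by itself. Modulo $u$, the two constraints associated with $c$ are $v\sigma+t'$ and $\sigma$. Also $T^{m+1}=T^1T^m_{-\alpha}$ by irreducibility. Hence the ideal of the constraints at $p=k$ is
\begin{equation}
\mathcal I_k=\big(u,\;T^m_{-\alpha}\big).
\label{Ik}
\end{equation}

The surviving functions of the transverse variables form the space
\[
T^0\oplus\cdots\oplus T^{m-1}\oplus T^m_\alpha ,
\]
which is exactly one half of $T$. The reflection of a transverse axis turns (\ref{Ik}) into the ideal with opposite $\alpha$. For $D=6$, for example, the elements of $T^2_{-\alpha}$ are the generators of one factor of $K=SU(2)\times SU(2)$.

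{\it Every quantization (\ref{quant}) of the free model has spectrum $\Delta_\alpha$ or zero.} It is enough to consider $Q$ and the constraints $B$ associated with $c=v\sigma$, $\sigma\in T^m_{-\alpha}$. At $p=k$ their classical values are $u$ and $\sigma$.

The corrections to $u$ are odd, so they have degree at least one. Each correction to $\sigma$ is a $K$-equivariant linear function of $\sigma$. Since $u$ and $v$ are $K$-invariant, and $T^m_{-\alpha}$ does not occur in $T^j$ for $j<m$, such a correction has degree at least $m$. After overall powers of $\hbar$ are removed, the matrices (\ref{R}) become polynomials of the form
\begin{equation}
\gamma(u)+O(\hbar),\qquad \gamma(\sigma)+O(\hbar).
\label{lead}
\end{equation}

Generic multiplicities do not exceed those at a particular value of $\hbar$. The spectrum is therefore a subrepresentation of the common kernel of (\ref{lead}) at $\hbar=0$. Now $\ker\gamma(u)=\Delta_+\oplus\Delta_-$, and on this space $\rho=1$ and $\gamma_\perp=\gamma_*$. So the $\gamma(\sigma)$ annihilate $\Delta_\alpha$. They do not all annihilate the irreducible space $\Delta_{-\alpha}$, because the transverse Clifford algebra is simple and acts faithfully on $\ker\gamma(u)$. The common kernel is thus $\Delta_\alpha$. Together with (\ref{weyl}), this completes the proof of (ii).

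\medskip

To prove (iii), take any model with the variables $x,p,\psi$ whose constraints include $p^2$ and $p\psi$. Its ideal $\mathcal I_k$ contains $u$. Since the constraints are first class, it is preserved by $i\{Q,\cdot\}=\partial/\partial v$. If $f_0+vf_1\in\mathcal I_k$ with $f_0,f_1\in T$, then $f_1\in\mathcal I_k$, and hence $f_0\in\mathcal I_k$. So $\mathcal I_k$ is generated by $u$ and the $K$-invariant ideal $\mathcal I_T=\mathcal I_k\cap T$.

Suppose $\mathcal I_T\neq0$, and let $j$ be the lowest degree occurring in its elements. Their parts of degree $j$ form a nonzero invariant subspace $L\subset T^j$. Either $L=T^j$, or $j=m$ and $L=T^m_\pm$. In both cases $T^{d-j}L=T^d$ for all $d>j$. Every element of such a $T^d$ is then the lowest part of an element of $\mathcal I_T$. Descending from the top degree, one finds $T^d\subset\mathcal I_T$ for all $d>j$, and then $L\subset\mathcal I_T$. The complete list of possibilities is therefore
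\begin{equation}
(u),\qquad (u,T^j)\quad(0\leq j\leq2m),\qquad (u,T^m_+),\qquad (u,T^m_-).
\label{list}
\end{equation}
The inconsistent models of refs.~\cite{GGT,GrGrT}, with a nonzero numerical constant, are the case $j=0$. Only the last two ideals change under a reflection, and they coincide with (\ref{Ik}). Since the Lorentz group is transitive on the forward cone, (iii) follows.

\medskip

Ref.~\cite{Reply} raised the question of a pseudoclassical limit of the quantum theory. One way to define such a limit leads to the same distinction between dimensions, now at a fixed value of $\hbar$. Let $N$ be even, and let $P\subset W$ be a $K$-invariant space of physical states. Take all polynomials $f$ with $\Gamma(f)P=0$, and let $\mathcal I(P)$ be the span of their parts of highest degree. This is an ideal in the Grassmann algebra $\Lambda$ of the $\xi^A$, and it collects the leading symbols of all the operator equations obeyed by the states.

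The Clifford algebra modulo the annihilator of $P$ is ${\rm Hom}(P,W)$. Passing to highest parts does not change a representation of a compact group, so
\begin{equation}
\Lambda/\mathcal I(P)\simeq W\otimes P^*
\label{lim}
\end{equation}
as representations of $K$. For the model (\ref{S2}), $\mathcal I(P)$ contains the ideal (\ref{Ik}). Its codimension is $2^{m+1}2^{m-1}$ by (\ref{lim}), and that of (\ref{Ik}) is $2\cdot2^{2m-1}$. The two ideals are therefore equal: the constraint surface of (\ref{S2}) is exactly this limit of the Weyl equation.

Suppose, on the other hand, that $\mathcal I(P)$ is invariant under conjugation, for any choice of the $\xi^A$ with $N$ even. Then the character of (\ref{lim}) is real. The character of $W$ is real because of $J$, and it is nonzero on a dense subset of the connected group $K$. So $P$ has a real character, which excludes $P\simeq\Delta_\alpha$ for $D\equiv0\pmod4$.

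\medskip

Finally, the same arguments settle the problem for a massive fermion in odd dimension $D=2m+1$. The minimal models of ref.~\cite{odd} for this particle also equate a nilpotent quantity to a constant. Here $k$ is taken on the mass shell, the little group is again $K={\rm Spin}(2m)$, and $\Delta_\pm$ are the two inequivalent particles of spin $\frac12$. The derivation of (\ref{conj}) is unchanged, so for odd $m$ no real model singles out one of them.

For even $m$, take the free constraints $Q,H,B_r,C_r$ in $2m+2$ dimensions and set the last component of the momentum equal to the mass. They do not depend on $x$, so they remain first class, and they are real and classically consistent. The argument based on (\ref{lead}) used only covariance under $K$, and applies as it stands. Thus a real pseudoclassical model can single out one irreducible massive particle of spin $\frac12$ in $D=5,9,13,\ldots$, and cannot do so in $D=3,7,11,\ldots$.

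\end{document}
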